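\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nks}{\ensuremath{\mathbb{S}^3\times\mathbb{S}^3}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\hs}{\hat{\mathsf{s}}}
\newcommand{\inc}{\mathsf{b}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\title[Lagrangian submanifolds with arbitrary connected summands]
{Lagrangian submanifolds with arbitrary connected summands in the nearly~K\"ahler~$\nks$}
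\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nearly K\"ahler manifold, Lagrangian submanifold, Lagrangian torus, connected sum, branched covering, Beltrami field}
\subjclass[2020]{primary 53C42; secondary 53C38, 53D12}

\begin{document}

\begin{abstract}
We prove that every closed orientable $3$-manifold is a connected summand of a closed immersed Lagrangian submanifold of the homogeneous nearly K\"ahler $\nks$. Such submanifolds exist in every neighborhood of the flat Lagrangian torus of Dioos, Vrancken and Wang. They are constructed from eigenforms of the curl operator on branched flat $3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about Lagrangian submanifolds is which closed manifolds occur among them. In a symplectic $6$-manifold the $h$-principle provides a Lagrangian immersion of every closed orientable $3$-manifold. In a strict nearly K\"ahler $6$-manifold the problem has a different nature. The fundamental form $\omega$ is not closed, and both $\omega$ and $d\omega$ have to vanish on the submanifold. As a result, Lagrangian submanifolds are minimal and orientable \cite{Ej,GIP,SS}, and the closed ones have finite-dimensional deformation spaces. They are the links of the coassociative cones in the $G_2$-cone over the ambient space.

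By a theorem of Butruille \cite{Bu}, $\nks$ is one of the four simply connected homogeneous strict nearly K\"ahler $6$-manifolds. Its first Lagrangian submanifolds, immersions of round spheres and Berger spheres, were found by Sch\"afer and Smoczyk \cite{SS} and by Moroianu and Semmelmann \cite{MS}. Dioos, Vrancken and Wang \cite{DVW} discovered a flat Lagrangian torus and classified the examples of constant sectional curvature. There are also classifications of the totally geodesic examples \cite{ZDHVW}, the isotropic ones \cite{HZ}, and those with constant angle functions \cite{BMVV1}. Bekta\c s, Moruz, Van der Veken and Vrancken \cite{BMVV2} constructed large local families which fiber over minimal surfaces in $\Sp^3$. As far as we know, every closed example in this literature is Seifert fibered.

In this paper we show that all prime orientable $3$-manifolds occur as summands. Connected sums of special Lagrangian submanifolds are usually formed with Lawlor necks \cite{Jo}, but this method is not available here. Indeed, $d\omega$ plays the role of the imaginary part of the complex volume form. Its integral over a chain with boundary in a Lagrangian submanifold vanishes by Stokes' theorem, whereas the corresponding integral for the waist of a Lawlor neck is nonzero. We use branched multivalued graphs over the flat torus instead.

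In Section~\ref{sec:nk} we write the Lagrangian condition near the torus. To first order it is the Beltrami equation $d\alpha=*\alpha$. In Section~\ref{sec:beltrami} we study this equation near a branch curve, adapting Donaldson's deformation theory of multivalued harmonic functions \cite{Do}. In Section~\ref{sec:examples} we construct solutions on branched coverings of a ball. This combines the Cauchy--Kovalevskaya theorem with Runge approximation, as Enciso and Peralta-Salas did for single-valued Beltrami fields \cite{EP} (see also \cite{EPT}). Chen, He and Salm \cite{CHS} prescribe branch sets in the related setting of two-valued harmonic forms on $\R^n$. The main difficulty is to close these solutions up while keeping control of the linearized equation. We first balance rotated copies of a solution against each other, and in Section~\ref{sec:closed} we realize the required interaction by the Green function of one long flat torus. In Section~\ref{sec:lagr} we solve the nonlinear equation, starting from high order approximate solutions as in He's branched deformations of special Lagrangian submanifolds \cite{He}. We then make the periods rational, a device familiar from the construction of minimal tori (see for instance \cite{Has}). Our main result is the following.

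\begin{theorem}\label{main}
Let $M$ be a closed connected oriented $3$-manifold and let $\mathcal N$ be a neighborhood of the flat Lagrangian torus in the nearly K\"ahler $\nks$.
\begin{enumerate}
\item There are positive integers $n_1,n_2,n_3$ such that
\[
 \bigl(\#^{n_1}M\bigr)\,\#\,\bigl(\#^{n_2}T^3\bigr)\,\#\,\bigl(\#^{n_3}(\Sp^1\times\Sp^2)\bigr)
\]
has a Lagrangian immersion with image in $\mathcal N$.
\item There is a closed $3$-manifold $M'$ such that $M\#M'$ has a Lagrangian immersion with image in $\mathcal N$ which is injective outside a set of measure zero.
\end{enumerate}
\end{theorem}

\begin{remark}
A compact connected orientable $3$-manifold with nonempty boundary embeds in its punctured double, and hence in a closed immersed Lagrangian submanifold. Likewise, the fundamental group of any closed orientable $3$-manifold is a free factor of the fundamental group of such a submanifold. The same statements hold for the links of immersed coassociative cones in the $G_2$-cone over $\nks$.
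\end{remark}

\begin{remark}
Near the torus additional summands cannot be avoided in general, because closed Lagrangian submanifolds there have $b_1\geq3$ (Remark~\ref{rem:degree}). The proof gives no bounds for $n_1,n_2,n_3$, and we do not claim that the immersions are embeddings. We do not know whether $M$ itself always has a Lagrangian immersion elsewhere in $\nks$.
\end{remark}

\section{The nearly K\"ahler $\nks$ and its flat Lagrangian torus}\label{sec:nk}

We identify $\Sp^3$ with the unit quaternions and follow the conventions of \cite{DVW}:
\[
 J(U,V)_{(p,q)}=\tfrac1{\sqrt3}\bigl(2pq^{-1}V-U,\;V-2qp^{-1}U\bigr),\qquad
 g=\tfrac12\bigl(\langle\cdot,\cdot\rangle+\langle J\cdot,J\cdot\rangle\bigr).
\]
An immersion of a $3$-manifold is Lagrangian if it pulls back
\[
 \omega:=-2\sqrt3\,g(J\cdot,\cdot)=4\langle p^{-1}dp\wedge q^{-1}dq\rangle
\]
to zero. We use the standard structure equations of a strict nearly K\"ahler $6$-manifold (see \cite{Bu}). There is a complex volume form $\Psi$ such that, up to nonzero constant factors,
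\begin{equation}\label{eq:structure}
 d\omega\sim\im\Psi,\qquad d\omega(J\cdot,\cdot,\cdot)\sim\re\Psi,\qquad \omega\wedge\omega\sim d\re\Psi .
\end{equation}
On a $3$-plane on which $\omega$ and $d\omega$ vanish, $\re\Psi$ is the volume form up to sign. The maps $(p,q)\mapsto(apc^{-1},bqc^{-1})$ with $a,b,c\in\Sp^3$ preserve $g$, $J$ and $\Psi$.

Put $(e_1,e_2,e_3)=(\mathbf i,\mathbf j,\mathbf k)$ and read indices modulo $3$. For $x,y\in\R^3$ define
\[
 \phi(x,y)=(g_1g_3^{-1},\,g_2g_3^{-1}),\qquad g_i=\exp(-x_ie_i/2)\exp(y_{i-1}e_{i-1}/2).
\]
This map is $4\pi$-periodic in each $x_i$, and translations in $x$ correspond to symmetries of the above type.

\begin{lemma}\label{lem:coord}
We have
\[
 \phi^*\omega=\sum_{\mathrm{cyc}}\bigl(\cos y_3\,dy_1\wedge dx_1-\sin y_3\cos y_1\,dx_1\wedge dx_2+\sin y_1\,dy_3\wedge dx_2\bigr).
\]
\end{lemma}

\begin{proof}
Let $\eta_i=g_i^{-1}dg_i$. Then $p^{-1}dp=g_3(\eta_1-\eta_3)g_3^{-1}$ and $q^{-1}dq=g_3(\eta_2-\eta_3)g_3^{-1}$, so $\phi^*\omega=4\sum_{\mathrm{cyc}}\langle\eta_1\wedge\eta_2\rangle$. Now insert $2\eta_1=-(\cos y_3\,e_1-\sin y_3\,e_2)\,dx_1+e_3\,dy_3$ and its cyclic permutations.
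\end{proof}

This form is nondegenerate for small $y$, so $\phi$ is a local diffeomorphism there. The image $\mathbb T$ of $\{y=0\}$ is a flat Lagrangian torus. By \cite[Theorem~1.1]{DVW} it is congruent to the torus of \cite[Example~4.8]{DVW}.

\begin{remark}\label{rem:degree}
Freezing the coefficients of $\phi^*\re\Psi$ at $y=0$ gives a closed $3$-form on a thin tubular neighborhood of $\mathbb T$. It is close to $\re\Psi$, so it restricts to a volume form on every Lagrangian submanifold of this neighborhood. A closed connected one therefore has nonzero degree over $\mathbb T$, and hence $b_1\geq3$.
\end{remark}

Let $\omega_t$ be $t^{-1}$ times the pullback of $\omega$ by $(x,y)\mapsto\phi(x,ty)$. It is smooth in $t$, and $\omega_t=\omega_0+t\omega'+O(t^2)$ with
\begin{equation}\label{eq:omega0}
 \omega_0=\sum_{\mathrm{cyc}}(dy_1\wedge dx_1-y_3\,dx_1\wedge dx_2),\qquad
 \omega'=\sum_{\mathrm{cyc}}y_1\,dy_3\wedge dx_2 .
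\end{equation}
On the graph of a $1$-form $\alpha=y\cdot dx$, the form $\omega_0$ restricts to $d\alpha-*\alpha$.

We shall allow maps $F=(x,y)\colon X\to\R^3\times\R^3$ in which $x$ is multivalued. This means that $x$ is a primitive of a closed $\R^3$-valued $1$-form $dx$ on $X$, whose periods we call the \emph{periods} of $F$. Forms invariant under translations in $x$ pull back to $X$.

\begin{lemma}\label{lem:noether}
If $X$ is a closed oriented $3$-manifold and $e\in\R^3$ is regarded as a translation in $x$, then $\int_XF^*(\iota_e\omega_t)\wedge F^*\omega_t=0$ for every such $F$.
\end{lemma}

\begin{proof}
For $t\neq0$, the form $\omega_t\wedge\omega_t$ has a translation invariant primitive $\theta$ by \eqref{eq:structure}. Thus $2\,\iota_e\omega_t\wedge\omega_t=-d\iota_e\theta$, and Stokes' theorem applies. The case $t=0$ follows by continuity.
\end{proof}

\section{Beltrami fields on branched flat manifolds}\label{sec:beltrami}

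A \emph{branched flat manifold} is an oriented $3$-manifold $X$ with a link $Z\subset X$ and a possibly multivalued map $x\colon X\to\R^3$ of the following kind. Off $Z$, the map $x$ is an orientation preserving local diffeomorphism. Each component of $Z$ has a tubular neighborhood with coordinates $(w,s)\in\C\times\Sp^1$ in which
\begin{equation}\label{eq:fermi}
 x=\gamma(s)+z_1\nu_1(s)+z_2\nu_2(s),\qquad z=z_1+iz_2=w^2,
\end{equation}
where $\gamma$ is a closed immersed curve with a positive orthonormal normal frame $\nu_1,\nu_2$. Smoothness on $X$ refers to the coordinates $(w,s)$. The Hodge star and the $L^2$-norms are those of the singular metric $|dx|^2$.

For local computations we may take the normal frame parallel, which only multiplies $w$ by a unimodular function of $s$. Then $|dx|^2=4|w|^2|dw|^2+h^2ds^2$, where $h$ is affine in $(z_1,z_2)$. In particular $h_w$ is divisible by $w$. We write $h_0=h|_{w=0}$. Since
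\[
 *dw=-ih\,dw\wedge ds,\qquad *ds=2i|w|^2h^{-1}dw\wedge d\bar w,
\]
the operator
\[
 P=d-*
\]
maps smooth $1$-forms to smooth $2$-forms. For $\alpha=a\,dw+\bar a\,d\bar w+c\,ds$, the equations $P\alpha=\sigma$ and $d{*\alpha}=-d\sigma$ give
\begin{align}
 c_w&=a_s-iha+f_1,\label{eq:E1}\\
 2h^{1/2}(h^{1/2}a)_{\bar w}&=-h_w\bar a-2|w|^2\bigl((c/h)_s+ic\bigr)+f_2,\label{eq:E2}
\end{align}
where $f_1,f_2$ are smooth linear combinations of the coefficients of $\sigma$ and $d\sigma$.

A \emph{Beltrami field} is a smooth $1$-form $\alpha$ with $P\alpha=0$. Off $Z$ we write $\alpha=y\cdot dx$. Then $(\Delta+1)y=0$, so $\alpha$ is real analytic there. The wedge product of two Beltrami fields is closed. Following \cite{Do} we put
\[
 A=a|_Z,\qquad B=a_{ww}|_Z,
\]
and we call $\alpha$ \emph{regular} if $A\equiv0$ and $B$ has no zeros. We write $\partial_e$ for the derivative in a constant direction $e\in\R^3$, and $\partial_i=\partial/\partial x_i$.

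\begin{lemma}\label{lem:local}
For a Beltrami field near $Z$ we have $a=(h_0/h)^{1/2}A+w\tilde a$ with $\tilde a$ smooth. Along $Z$, the functions $\tilde a_w-\frac12B$ and $\tilde a_{\bar w}$ equal $h_{ww}A/4h_0$ and $-h_{ww}\bar A/2h_0$. If $\alpha$ is regular, then $(x,y)$ is a smooth immersion,
\begin{equation}\label{eq:leading}
 \alpha(\partial_z)=\tfrac12\tilde a(0,s)+\tfrac14B(s)w+O(|w|^2),
\end{equation}
and $\alpha,\partial_1\alpha,\partial_2\alpha,\partial_3\alpha$ are linearly independent Beltrami fields.
\end{lemma}

\begin{proof}
By \eqref{eq:E2}, $(h^{1/2}a)_{\bar w}$ is divisible by $w$. So the Taylor series of $h^{1/2}a-h_0^{1/2}A$ along $Z$ is divisible by $w$. The same holds for the function itself, by Borel's lemma and because flat functions are divisible by $w$. The first derivatives of $\tilde a$ are read off from the definition of $B$ and from \eqref{eq:E2}.

If $A=0$, the components $\alpha(\partial_z)=\tilde a/2$ and $c/h$ of $y$ are smooth, and \eqref{eq:leading} holds. Hence $(x,y)$ is an immersion when $B$ has no zeros. The form $\partial_e\alpha=d(y\cdot e)+(y\times e)\cdot dx$ is smooth. By \eqref{eq:E1} and \eqref{eq:leading}, its coefficient $A$ is $\frac14B\,e\cdot(\nu_1+i\nu_2)$. As $\gamma$ is closed, this vanishes identically only for $e=0$.
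\end{proof}

\begin{lemma}\label{lem:compact}
Let $*_j$ be the Hodge stars of measurable metrics on a closed oriented $3$-manifold which are uniformly equivalent to a fixed smooth metric. If $\beta_j\to0$ weakly in $L^2$ and $d\beta_j-*_j\beta_j\to0$ in $L^2$, then $\beta_j\to0$ in $L^2$.
\end{lemma}

\begin{proof}
The coclosed part $\beta_j'$ of $\beta_j$ for the fixed metric is bounded in $H^1$, so it tends to $0$ in $L^2$. Hence $\int\beta_j\wedge*_j\beta_j=\int\beta_j'\wedge d\beta_j+o(1)\to0$.
\end{proof}

For the rest of this section $X$ is closed and $U$ is a thin tubular neighborhood of $Z$. We pair $1$-forms with $2$-forms by integration. Let $S$ be a symmetric operator from $1$-forms to $2$-forms with a smooth kernel supported in $(X\setminus\overline U)^2$.

We also let the curves $\gamma$ vary as small normal graphs over the given ones, with frames obtained by the Gram--Schmidt process. We define $x_\gamma$ by \eqref{eq:fermi} near $Z$ and interpolate with a fixed cutoff function, so that $x_\gamma=x$ outside $U$. This gives operators $P_\gamma$ on the fixed manifold $X$. They depend on $\gamma$ through an $L^2$-bounded term which is norm continuous. For the language of tame maps we refer to \cite{Ham}.

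\begin{proposition}\label{prop:linear}
The operator $*(P-S)$ is self-adjoint and Fredholm in $L^2$. Its kernel consists of smooth forms, and a smooth $2$-form is the image under $P-S$ of a smooth $1$-form if and only if it annihilates this kernel. If the kernel is trivial, then $(\gamma,\sigma)\mapsto(P_\gamma-S)^{-1}\sigma$ is a smooth tame map for $\gamma$ near the given curves.
\end{proposition}

\begin{proof}
In the coordinates $(w|w|,s)$ the metric is uniformly equivalent to a smooth one. As $Z$ has codimension two, it is removable for forms $\beta$ with $\beta,d\beta\in L^2$, and $*d$ is self-adjoint on the space of these forms. The Fredholm property follows from Lemma~\ref{lem:compact} and Weyl's criterion. In particular there are finitely many smooth $2$-forms $\mu_l$, supported off $Z$, such that
\begin{equation}\label{eq:apriori}
 \|\beta\|_{L^2}\leq C\|P_\gamma\beta\|_{L^2}+C\sum_l\Bigl|\int\beta\wedge\mu_l\Bigr|
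\end{equation}
for all $\gamma$ near the given curves.

A smooth $2$-form $\sigma$ lies in $L^2$ exactly when its $dw\wedge d\bar w$ coefficient vanishes on $Z$. We can arrange this by subtracting $P_\gamma$ of a form which equals $f(s)\re w\,d\im w$ near $Z$. So let $P_\gamma\beta=\sigma$ with $\beta\in L^2$ and with $\sigma$ smooth and in $L^2$. We claim that $\beta$ is smooth and that, in $C^k$-norms and with a fixed $r$,
\begin{equation}\label{eq:tame}
 \|\beta\|_k\leq C_k\Bigl(\|\sigma\|_{k+r}+(1+\|\gamma\|_{k+r})\bigl(\|\sigma\|_r+\|\beta\|_{L^2}\bigr)\Bigr).
\end{equation}

Consider vector fields $V$ which near $Z$ are constant combinations of $\partial_s$ and the rotation field of $w$. The metric has smooth coefficients in $(z,s)$, so a $j$-fold commutator of such $\Lie_V$ with $*$ has $L^2$-operator norm at most $C_j(1+\|\gamma\|_{j+r})$. Moreover
\[
 P_\gamma\Lie_V\beta=\Lie_V\sigma+[\Lie_V,*]\beta .
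\]
Apply \eqref{eq:apriori} to difference quotients along the flow of $V$, moving the derivatives onto $\mu_l$ in the last term. By induction and the interpolation inequalities for $\gamma$ and $\sigma$, all $k$-fold derivatives of $\beta$ along such fields are bounded in $L^2$ by the right hand side of \eqref{eq:tame}.

This controls all derivatives away from $Z$. Near $Z$, in a parallel frame, it controls all $s$-derivatives of $a$ and $|w|c$ in the $L^2$-norm of the coordinates $(w,s)$. For fixed $s$, equation \eqref{eq:E1} prescribes the gradient of the real function $c$, and \eqref{eq:E2} is a Cauchy--Riemann equation for $h^{1/2}a$. The point $w=0$ is removable for both. Interior estimates therefore gain one $w$-derivative at the cost of one $s$-derivative. Iteration and the Sobolev embedding theorem prove the claim.

Since $\|S\beta\|_k\leq C_k\|\beta\|_{L^2}$, the claim applies to $P_\gamma-S$ as well. If the kernel is trivial, then $P_\gamma-S$ is uniformly invertible in $L^2$, so its inverse is tame by \eqref{eq:tame}. It is continuous by the resolvent identity, and hence smooth tame by \cite[Part~II, Theorem~3.1.1]{Ham}.
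\end{proof}

We need Hamilton's implicit function theorem with quadratic error \cite[Part~III, Theorem~3.3.1]{Ham}. Let $\mathcal A(\gamma,\sigma)$ be a smooth tame map on an open subset of a product of tame Fr\'echet spaces, with values in a tame space and with $\mathcal A(\gamma_0,\sigma_0)=0$. Suppose that
\[
 D_\gamma\mathcal A(\gamma,\sigma)\,\mathcal V(\gamma,\sigma)v=v+\mathcal Q(\gamma,\sigma)\{\mathcal A(\gamma,\sigma),v\}
\]
for smooth tame families $\mathcal V$ of linear maps and $\mathcal Q$ of bilinear maps. Then $\mathcal A(\gamma,\sigma)=0$ has a smooth tame solution $\gamma(\sigma)$ near $\sigma_0$ with $\gamma(\sigma_0)=\gamma_0$.

\begin{proposition}\label{prop:NM}
Assume that $P-S$ is invertible, and consider smooth $2$-forms $\sigma$ supported in a fixed compact subset of $X\setminus\overline U$. Suppose that $(P-S)^{-1}\sigma_0$ is regular along $Z$. Then for $\sigma$ near $\sigma_0$ there is a deformation $\gamma(\sigma)$ of the given curves, depending smoothly on $\sigma$, for which $\alpha_\sigma=(P_{\gamma(\sigma)}-S)^{-1}\sigma$ is regular along $Z$. Outside $U$, the derivative of $\sigma\mapsto\alpha_\sigma$ at $\sigma_0$ is $(P-S)^{-1}$.
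\end{proposition}

\begin{proof}
After multiplying by a fixed cutoff function we may let $\sigma$ range over the tame space of all smooth $2$-forms. Let $\mathcal A(\gamma,\sigma)$ be the coefficient $A$ of $\alpha=(P_\gamma-S)^{-1}\sigma$. Consider a variation $(\dot\gamma,\dot\sigma)$, and define a vector field $V$ off $Z$ by $dx_\gamma(V)=\dot x_\gamma$. It is supported in $U$, where $P_\gamma\alpha=0$. The variation of $*$ is $[\Lie_V,*]$, so
\begin{equation}\label{eq:euler}
 (P_\gamma-S)(\dot\alpha-\Lie_V\alpha)=\dot\sigma\qquad\text{on }X\setminus Z .
\end{equation}
Put $\zeta=\dot\gamma\cdot(\nu_1+i\nu_2)$. By \eqref{eq:fermi}, near $Z$ we have $V=V'+V''$ with
\[
 V''=\frac{\zeta}{2w}\partial_w+\frac{\bar\zeta}{2\bar w}\partial_{\bar w},\qquad
 V'=i\varphi(s)(w\partial_w-\bar w\partial_{\bar w})+v(z,s)\partial_s,
\]
where $\varphi$ and $v$ are smooth and linear in $\dot\gamma$. The form $\Lie_{V'}\alpha$ is smooth, and its $dw$ coefficient along $Z$ is $vA_s+i\varphi A$. By Lemma~\ref{lem:local},
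\[
 \Lie_{V''}\alpha=d\iota_{V''}\alpha+\iota_{V''}{*\alpha}
 =\Xi+\re\bigl(d(\zeta\tilde a)-ih\zeta\tilde a\,ds\bigr)+c\,\iota_{V''}{*ds},
\]
where
\[
 \Xi=\re(df-ihf\,ds),\qquad f=\zeta A\,(h_0/h)^{1/2}w^{-1}.
\]
The last two terms of $\Lie_{V''}\alpha$ are smooth. Their $dw$ coefficient along $Z$ is $\frac12(\zeta\tilde a_w+\overline{\zeta\tilde a_{\bar w}})$, which is $\frac14B\zeta$ plus a term bilinear in $(A,\zeta)$. Since $h_{\bar w}f+2hf_{\bar w}=0$, we get
\[
 P_\gamma(df-ihf\,ds)=-ih_wf\,dw\wedge ds+(ihf-f_s)\,{*ds}.
\]
This is smooth for arbitrary functions $A$ and $\zeta$, because $h_w$ and $*ds$ are divisible by $w$.

Cut $\Xi$ off inside $U$. Then $\Lie_V\alpha-\Xi$ is smooth, and \eqref{eq:euler} gives
\begin{equation}\label{eq:alphadot}
 \dot\alpha=(\Lie_V\alpha-\Xi)+(P_\gamma-S)^{-1}(\dot\sigma+P_\gamma\Xi),
\end{equation}
where $P_\gamma\Xi$ stands for the smooth extension. Hence
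\[
 D_\gamma\mathcal A\cdot\dot\gamma=\tfrac14B\zeta+\mathcal Q'\{\mathcal A,\dot\gamma\},
\]
where $\mathcal Q'$ is bilinear, and smooth tame by Proposition~\ref{prop:linear}. Near the given data $\dot\gamma\mapsto B\zeta$ is a pointwise isomorphism, so Hamilton's theorem applies. The last statement follows from \eqref{eq:alphadot}, since $\Xi=0$ when $A=0$.
\end{proof}

\section{Examples of regular Beltrami fields}\label{sec:examples}

On $\R^3$ we identify $1$-forms and $2$-forms with vector fields, so that $P=\curl-1$. The formally symmetric operator $Q=-(\curl+\nabla\dive+1)$ satisfies $PQ=QP=\Delta+1$. Let $G_0=-\cos|x|/(4\pi|x|)$, so that $(\Delta+1)G_0=\delta$. If $1$ is not an eigenvalue of $-\Delta$ on $\R^3/\Lambda$, let $G_\Lambda$ be the corresponding $\Lambda$-periodic Green function. We write $\B_r=\{|x|<r\}$.

For $k\in\Sp^2$ let $\Pi_k$ be the orthogonal projection of $\C^3$ onto the line $E_k=\{v:ik\times v=v\}$. Then $Q(ve^{ik\cdot x})=-2\Pi_kv\,e^{ik\cdot x}$. A \emph{wave sum} is a finite sum $\sum_kb(k)e^{ik\cdot x}$ with $b(k)\in E_k$ and $b(-k)=\overline{b(k)}$. A solution of $(\Delta+1)u=0$ on a ball is a locally uniform limit of combinations of the functions $e^{ik\cdot x}$, as one sees by expanding it in spherical harmonics. Applying $-\frac12Q$ shows that every Beltrami field on a ball is a locally uniform limit of wave sums. We may use only vectors $k$ whose longitude lies in $\pi\Q$, and we call such wave sums \emph{rational}.

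A \emph{block} is a branched flat manifold $Y$, not necessarily connected, for which $x\colon Y\to\B_4$ is single-valued and proper and $x(Z)\subset\B_1$. Over the shell $1<|x|<4$ it consists of $n$ copies of this shell, its \emph{ends}. Let $\Sigma_j$ be the sphere $|x|=2$ in the $j$th end. Deformations of the curves $\gamma$ are always supported over $\B_1$. Let $\mathcal E(Y)$ be the space of $L^2$ Beltrami fields on $Y$, and let $\mathcal B$ be the Hilbert space of $n$-tuples of $L^2$ Beltrami fields on $\B_4$.

Fix $\chi_1\in C_c^\infty(\B_2)$ equal to $1$ near $\overline\B_1$. For $\alpha\in\mathcal E(Y)$, restrict to the $j$th end and put
\[
 \src_j=P\bigl((1-\chi_1)\alpha\bigr),\qquad \inc_j=(1-\chi_1)\alpha-QG_0*\src_j .
\]
The \emph{source} $\src_j$ is supported in $\B_2$, the \emph{incoming field} $\inc_j$ is a Beltrami field on $\B_4$, and
\[
 \alpha=\inc_j+QG_0*\src_j\qquad\text{for }|x|\geq2 .
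\]
For a Beltrami field $b$ on $\B_4$ we have $\langle\src_j,b\rangle=\int_{\Sigma_j}\alpha\wedge b$. We regard $\src_j$ only as a functional on these fields. By the approximation property, this functional determines $QG_0*\src_j$ outside $\B_2$, and it is in turn determined by the real analytic section
\[
 \hs_j(k)=\Pi_k\int\src_j(x)e^{-ik\cdot x}dx\in E_k .
\]
Thus $\src_j=0$ if and only if $\alpha$ extends from the $j$th end to a Beltrami field on $\B_4$. We obtain linear maps $\inc\colon\mathcal E(Y)\to\mathcal B$ and $\src\colon\mathcal E(Y)\to\mathcal B^*$. Both commute with $\partial_e$.

A \emph{coupling} is a bounded symmetric operator $K\colon\mathcal B^*\to\mathcal B$. We put
\[
 L_K=\inc-K\src\colon\mathcal E(Y)\to\mathcal B .
\]
Let $\mathcal U$ be the Banach space of matrices $\mathbf u=(u_{ij})$ of bounded real solutions of $(\Delta+1)u=0$ on $\B_{10}$ with $u_{ij}(x)=u_{ji}(-x)$. Each $\mathbf u\in\mathcal U$ defines a coupling by $(K\src)_i=\sum_jQu_{ij}*\src_j$, and we then write $L_{\mathbf u}$ for $L_K$. These couplings commute with $\partial_e$.

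\begin{lemma}\label{lem:fred}
Let $K$ be a coupling.
\begin{enumerate}
\item $\langle\src\alpha,L_K\beta\rangle=\langle\src\beta,L_K\alpha\rangle$ for all $\alpha,\beta\in\mathcal E(Y)$.
\item The kernel of $L_K$ is finite-dimensional, $\src$ is injective on it, and the range of $L_K$ is the annihilator of $\src(\ker L_K)$.
\item If $K'$ is a coupling with $\langle\src\beta,K'\src\beta\rangle\neq0$ for some $\beta\in\ker L_K$, then $\dim\ker L_{K+rK'}<\dim\ker L_K$ for small $r\neq0$.
\item There is a coupling $K$ whose range consists of tuples of rational wave sums and for which $L_K$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a large lattice $\Lambda_0$ for which $G_{\Lambda_0}$ exists, and let $K_0$ be the coupling given by $u_{ij}=\delta_{ij}(G_{\Lambda_0}-G_0)$. Attach a separate copy of $(\R^3/\Lambda_0)\setminus\B_2$ to each end. This gives a closed branched flat manifold $X_0$. Take $\chi\in C_c^\infty(\B_3)$ equal to $1$ near $\overline\B_2$. For $b\in\mathcal B$ let $\mathcal Ib$ be the $2$-form which equals $d\chi\wedge b_j=P(\chi b_j)$ on the $j$th end. The map $\mathcal I$ is injective.

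Given $\alpha\in\mathcal E(Y)$, put $b=L_{K_0}\alpha$. Let $\tilde\alpha$ be equal to $\alpha$ over $\B_2$ and to $\chi b_j+QG_{\Lambda_0}*\src_j$ on the $j$th punctured torus. Then $P\tilde\alpha=\mathcal Ib$. Conversely, if $P\tilde\alpha=\mathcal Ib$, then $\tilde\alpha$ arises in this way from the field which equals $\tilde\alpha+(1-\chi)b_j$ on the $j$th end, because $QG_{\Lambda_0}*$ inverts $P$ on the torus. Stokes' theorem gives $\mathcal I^*\tilde\alpha=\src\alpha$. Hence
\begin{equation}\label{eq:transfer}
 L_K\alpha=b\iff(P-S)\tilde\alpha=\mathcal Ib,\qquad S=\mathcal I(K-K_0)\mathcal I^* .
\end{equation}

If $L_K\beta=0$ and $\src\beta=0$, then $\beta$ vanishes on the ends, and so everywhere. The rest of (1) and (2) follows from Proposition~\ref{prop:linear}. Part (3) is first order perturbation theory for the isolated eigenvalue $0$. For (4), minimize the dimension of the kernel among the couplings $\sum r_l\,b_l\otimes b_l$, where the $b_l$ are tuples of rational wave sums. By (2), (3) and density, the minimum is zero.
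\end{proof}

\begin{lemma}\label{lem:model}
Let $M$ be as in Theorem~\ref{main}. There is a block $Y_1$, diffeomorphic to $M$ minus three closed balls, for which $x$ is a simple threefold covering branched over a knot. It carries a regular Beltrami field $\alpha_1$ whose incoming fields are rational wave sums and whose three sources are nonzero. Moreover, for some unit vector $e$,
\begin{equation}\label{eq:force}
 \langle\src_1,\partial_e\inc_1\rangle\neq0,\qquad \int_{\Sigma_1}\alpha_1\wedge\partial_e\alpha_1\neq0 .
\end{equation}
\end{lemma}

\begin{proof}
By the theorem of Hilden and Montesinos \cite{Hi,Mo}, $M$ is a simple threefold covering of $\Sp^3=\R^3\cup\{\infty\}$ branched over a knot. Take the knot real analytic and inside $\B_1$, and let $Y_1$ be the preimage of $\B_4$. For a suitable analytic framing, \eqref{eq:fermi} holds near the ramification curve $Z$.

We first find a regular field near $Z$. Write $w=w_1+iw_2$. Since $dw_2\wedge*dw_2\neq0$ near $Z$, the equations $\iota_{\partial/\partial w_2}P\alpha_0=0$ and $d{*\alpha_0}=0$ form a Cauchy--Kovalevskaya system in the direction $w_2$. On $\{w_2=0\}$ prescribe $\alpha_0=d(w_1^3)+f\,dw_2$, where $f=O(w_1^2)$ is determined by $dw_2\wedge*\alpha_0=0$. The $2$-form $P\alpha_0$ is closed, is annihilated by $\partial/\partial w_2$, and pulls back to zero on $\{w_2=0\}$. Hence it vanishes. The system also gives $\alpha_0=O(|w|^2)$. So $A=0$ and $a=\frac12Bw^2+O(|w|^3)$ by Lemma~\ref{lem:local}, and the initial data give $\re B=3$. Cut $\alpha_0$ off so that it is supported over $\B_1$ and $P\alpha_0=0$ near the closure of a tubular neighborhood $U'$ of $Z$.

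Take $K$ from Lemma~\ref{lem:fred}(4), and $X_0$ and $S$ as in \eqref{eq:transfer}. We claim that $\alpha_0$ is a limit in $L^2(U')$ of forms $\beta=(P-S)^{-1}\mathcal Ib$ with $b$ a triple of rational wave sums. Let $\mu$ be an $L^2$ $2$-form supported in $\overline{U'}$ which annihilates all of these, and put $\eta=(P-S)^{-1}\mu$. Then $\mathcal I^*\eta=0$ by density, so $P\eta=\mu$ and all sources of $\eta$ vanish. Therefore $\eta=0$ on the punctured tori, and by analyticity on the connected set $X_0\setminus\overline{U'}$. It follows that $\int\alpha_0\wedge\mu=\int\eta\wedge P\alpha_0=0$, which proves the claim.

Choose a smaller tubular neighborhood $U$ and $\rho\in C_c^\infty(U')$ equal to $1$ near $\overline U$. By interior estimates we can choose $\beta$ so that
\[
 \sigma=P\alpha_0+d\rho\wedge(\beta-\alpha_0)
\]
is arbitrarily close to $P\alpha_0=(P-S)\alpha_0$ in $C^\infty$. Proposition~\ref{prop:NM} gives $\gamma$ and $\alpha_\sigma$. The form $\alpha_\sigma+(1-\rho)(\beta-\alpha_0)$ is regular along $Z$, and $P_\gamma-S$ maps it to $\mathcal Ib$. By \eqref{eq:transfer} we obtain a regular field $\alpha_1$ on the deformed block, which we again call $Y_1$. Its incoming fields $b+K\src\alpha_1$ are rational wave sums.

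If $\src_j=0$, then $\alpha_1=x^*\inc_j$ by analyticity, which contradicts $B\neq0$. So there are a rational wave sum $b'$ and a unit vector $e$ with $\langle\src_1,\partial_eb'\rangle\neq0$. Adding $r\,x^*b'$ to $\alpha_1$ changes neither $A$, $B$ nor the sources. It adds $r\langle\src_1,\partial_eb'\rangle$ and $2r\langle\src_1,\partial_eb'\rangle$ to the two numbers in \eqref{eq:force}. A generic $r$ completes the proof.
\end{proof}

If $\alpha$ is regular and $L_{\mathbf u}\alpha=0$, then $\ker L_{\mathbf u}$ contains $\alpha,\partial_1\alpha,\partial_2\alpha,\partial_3\alpha$. We call $\alpha$ a \emph{nondegenerate solution} if these four fields span the kernel. The next proposition is the key step. For $R\in SO(3)$, the rotated copy $RY_1$ is obtained by replacing $(x,y)$ with $(Rx,Ry)$.

\begin{proposition}\label{prop:ideal}
There is a disjoint union $(Y,\alpha)$ of $(Y_1,\alpha_1)$ and finitely many rotated copies of it which is a nondegenerate solution of $L_{\mathbf u}\alpha=0$ for some $\mathbf u\in\mathcal U$. Here the $u_{ij}$ extend to solutions on $\R^3$, and $u_{jj}=0$.
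\end{proposition}

\begin{proof}
\textbf{Step 1: the rotations.}
Let $\inc_j(k)$ be the coefficients of the incoming fields of $\alpha_1$. Using the Hermitian product, put
\[
 \vartheta(k)=\im\sum_j\langle\inc_j(k),\hs_j(k)\rangle .
\]
This function is odd and has finite support. Every $k$ in its support is reversed by a half-turn about a horizontal axis with longitude in $\pi\Q$. These half-turns generate a finite group $\Gamma$. The function $\sum_{R\in\Gamma}\vartheta\circ R$ is odd and $\Gamma$-invariant, and each point of its support is reversed by an element of $\Gamma$. So it vanishes.

Let $\mathcal M$ be the real vector space of continuous functions $m\colon\Sp^2\to\C$ with $m(-k)=\overline{m(k)}$ for which some $\beta\in\mathcal E(Y_1)$ has sources $m\hs_j$ and incoming fields $\sum_km(k)\inc_j(k)e^{ik\cdot x}$. These incoming fields lie in a finite-dimensional space, and $\beta$ determines $m$. So $\mathcal M$ is finite-dimensional by Lemma~\ref{lem:fred}(2) with $K=0$. Put
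\[
 \mathcal M_\infty=\{m: m\circ R\in\mathcal M\text{ for all }R\in SO(3)\}.
\]
A finite set $\mathcal R\ni1$ of rotations suffices in this definition. The three sections $\hs_j$ are simultaneously nonzero on a nonempty open subset of $\Sp^2$. Enlarge $\mathcal R$ so that the images of this set cover $\Sp^2$ and $|\mathcal R|\geq2$.

Let $Y$ be the disjoint union of the copies $RR'Y_1$ with $R\in\mathcal R$ and $R'\in\Gamma$. For each $k$ choose a unit vector in $E_k$ and regard the data $\hs(k)$ and $\inc(k)$ of $(Y,\alpha)$ as vectors in $\C^n$. Then $n\geq6$, the vector $\hs(k)$ has at least three nonzero entries, and $\im\langle\inc(k),\hs(k)\rangle=0$.

\textbf{Step 2: the coupling.}
Let $\mathcal H$ be the space of Hermitian $n\times n$ matrices with zero diagonal. Suppose that $v\in\C^n$ is orthogonal to $\mathcal H\hs(k)$ for the real inner product. Then $\bar v_i\hs_j+v_j\overline{\hs_i}=0$ for $i\neq j$. Hence $v_j=0$ when $\hs_j=0$, and the remaining quotients $m_j=v_j/\hs_j$ satisfy $m_j=-\bar m_i$ for $i\neq j$. There are at least three of them, so they are equal and imaginary. Thus $v\in i\R\,\hs(k)$, and therefore $\inc(k)\in\mathcal H\hs(k)$.

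Consequently there is a finitely supported function $K\colon\Sp^2\to\mathcal H$ with
\[
 K(-k)=\overline{K(k)},\qquad K(k)\hs(k)=\inc(k).
\]
For $\mathbf u=-\frac12\sum_kK(k)e^{ik\cdot x}$ this says that $L_{\mathbf u}\alpha=0$. Among all such functions $K$, choose one for which $\dim\ker L_{\mathbf u}$ is minimal.

\textbf{Step 3: the kernel is given by multipliers.}
Let $\beta\in\ker L_{\mathbf u}$ have sources $\hs'_j$. By minimality and Lemma~\ref{lem:fred}(3),
\[
 \langle K'\hs'(k),\hs'(k)\rangle=0\qquad\text{whenever }K'\in\mathcal H\text{ and }K'\hs(k)=0 .
\]
Take $k$ in the dense set where all $\hs_j(k)\neq0$, and put $m_j=\hs'_j/\hs_j$. Let $v_{ij}\in\C^n$ be the vector with $v_{ij}^*\xi=\xi_i/\hs_i-\xi_j/\hs_j$ for all $\xi\in\C^n$. For distinct $i,j,p,q$ and $c\in\C$ we may use $K'=c\,v_{ij}v_{pq}^*+\bar c\,v_{pq}v_{ij}^*$. This gives $(m_i-m_j)(m_p-m_q)=0$. Hence all the $m_j$ coincide, with at most one exception.

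Now apply Lemma~\ref{lem:fred}(1), with $K=0$, to fields $x^*b$ supported on one component of $Y$. It shows that the three sources of any Beltrami field on that component add up to zero. So $\sum\hs_j=\sum m_j\hs_j=0$ over each component, which rules out the exception.

Since the vector $\hs(k)$ never vanishes, we conclude that $\hs'=m\hs$ for a continuous function $m$ on $\Sp^2$. The incoming fields of $\beta$ have the coefficients $K(k)\hs'(k)=m(k)\inc(k)$. Restricting $\beta$ to the copies $RY_1$ with $R\in\mathcal R$, we find that $m\in\mathcal M_\infty$.

\textbf{Step 4: the multipliers are affine.}
The space $\mathcal M_\infty$ is finite-dimensional and rotation invariant. So it is the sum, over some degrees $l$, of the spaces of all functions $f(ik)$ with $f$ a real homogeneous harmonic polynomial of degree $l$. If $f(ik)\in\mathcal M$, the corresponding field in $\mathcal E(Y_1)$ agrees with $f(\partial)\alpha_1$ on the ends, and hence on $Y_1\setminus Z$. It is smooth on $Y_1$, so $|f(\partial)\alpha_1|=O(|w|^{-1})$.

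Fix a normal plane of $\gamma$ and take $f(\partial)=\partial_z^l+\partial_{\bar z}^l$ in the directions of this plane. For $l\geq2$, formula \eqref{eq:leading} shows that $f(\partial)\alpha_1$ has size at least $c|w|^{1-2l}$ on it near $Z$, with $c>0$. So only $l\leq1$ occurs. Thus every $\beta\in\ker L_{\mathbf u}$ has the same sources as some $r\alpha+\partial_v\alpha$, and it equals this field by Lemma~\ref{lem:fred}(2).
\end{proof}

We number the ends of $Y$ so that the first one is the first end of $Y_1$. For $\mathbf u'\in\mathcal U$ and $|\eps|<1$, define $\mathbf u'_\eps$ by replacing $u'_{1j}(x)$ with $u'_{1j}(x+\eps e)$ and $u'_{j1}(x)$ with $u'_{j1}(x-\eps e)$ for $j\neq1$. This still defines a coupling.

\begin{lemma}\label{lem:persist}
For every $\mathbf u'\in\mathcal U$ near $\mathbf u$ there are a small number $\eps$, a deformation $Y'$ of $Y$, and a nondegenerate solution $\alpha'$ of $L_{\mathbf u'_\eps}\alpha'=0$ on $Y'$. They depend continuously on $\mathbf u'$ and reduce to $0,Y,\alpha$ for $\mathbf u'=\mathbf u$.
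\end{lemma}

\begin{proof}
Take a coupling $K$ for which $L_K$ is invertible on $Y$. By \eqref{eq:transfer} and Proposition~\ref{prop:NM}, each $b\in\mathcal B$ near $L_K\alpha$ determines a deformed block and a regular field $\alpha_b$ on it with $L_K\alpha_b=b$. The map $b\mapsto\src\alpha_b$ is smooth, with derivative $\src L_K^{-1}$ at $L_K\alpha$.

By Lemma~\ref{lem:fred}(2) there are tuples $b^1,b^2,b^3$ of wave sums with $\langle\src\alpha,b^l\rangle=0$ and $\langle\src\partial_i\alpha,b^l\rangle=\delta_{il}$. Consider the equation
\begin{equation}\label{eq:persist}
 L_{\mathbf u'_\eps}\alpha_b=\sum_lc_lb^l
\end{equation}
for $(b,\eps,c)$. At the given solution, the derivative in $b$ is $L_{\mathbf u}L_K^{-1}$. Its kernel has dimension four, and its range is the annihilator of $\src\alpha$ and the $\src\partial_i\alpha$. The derivative in $\eps$, paired with $\src\alpha$, is $-2\langle\src_1,\partial_e\inc_1\rangle$, which is nonzero by \eqref{eq:force}. So the total derivative is surjective, and the implicit function theorem solves \eqref{eq:persist} continuously in $\mathbf u'$.

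Write $\alpha'$ for the solution and $L=L_{\mathbf u'_\eps}$. The incoming fields of $\alpha'$ extend beyond $\overline\B_4$, so $\partial_i\alpha'\in\mathcal E(Y')$. By Lemma~\ref{lem:fred}(1),
\[
 \langle\src\partial_i\alpha',L\alpha'\rangle=\langle\src\alpha',\partial_iL\alpha'\rangle=-\langle\src\partial_i\alpha',L\alpha'\rangle .
\]
Hence $\sum_lc_l\langle\src\partial_i\alpha',b^l\rangle=0$, and so $c=0$. Nondegeneracy persists because the dimension of the kernel is upper semicontinuous.
\end{proof}

\section{Regular Beltrami fields on closed manifolds}\label{sec:closed}

We now produce the coupling of Proposition~\ref{prop:ideal}, approximately, from a flat torus. At the same time we arrange a resonance of three plane waves, which will allow us to vary the periods in Section~\ref{sec:lagr}.

A \emph{triad} is a triple $\tau=(k_1,k_2,k_3)$ of unit vectors with sum zero. The triads form an orbit of $SO(3)$, and we use the invariant measure on it. A superscript $\dagger$ denotes reflection in the horizontal plane $x_3=0$.

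\begin{lemma}\label{lem:green}
Let $\mathcal T$ be a nonempty open set of triads such that no triad in its closure lies in a vertical plane or contains a horizontal vector. Let $u$ be a real solution of $(\Delta+1)u=0$ on $\R^3$ with $u(x)=u(-x)=u(x^\dagger)$, and let $r,\delta>0$. Then there are $\tau\in\mathcal T$, a horizontal lattice $\Lambda'$ and a sequence $N\to\infty$ such that the following holds for $\Lambda=\Lambda'+\Z(0,0,N)$.
\begin{enumerate}
\item $G_\Lambda-G_0$ converges uniformly on $\B_r$ to a function within $\delta$ of $u$.
\item Let $\mathcal K$ be the set of unit vectors $k=(\xi,\pm\kappa)$ with $\xi\cdot\Lambda'\subset2\pi\Z$. For each $k\in\mathcal K$, the numbers $\sin(\kappa N/2)$ have a nonzero limit. Up to order, the triads in $\mathcal K$ are exactly $\pm\tau$ and $\pm\tau^\dagger$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\tau\in\mathcal T$ and $m\in\R^2$ write $m_1k_1+m_2k_2=(\xi(m),\ell(m))\in\R^2\times\R$. The squared length of this vector is $H(m)=m_1^2-m_1m_2+m_2^2$. Put
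\[
 \kappa(m)^2=1-|\xi(m)|^2=1-H(m)+\ell(m)^2 .
\]
For a large integer $\nu$, let $m$ run through $2^{-\nu}\Z^2$, and let $\Lambda'$ be the lattice whose frequencies are the $\xi(m)$. Its covolume $|\Lambda'|$ is comparable to $4^\nu$, uniformly on $\mathcal T$. For $|x_3|\leq N$,
\begin{equation}\label{eq:G}
 G_\Lambda(x)=\frac1{|\Lambda'|}\sum_me^{i\xi\cdot x}\,\frac{\cos\bigl(\kappa(|x_3|-N/2)\bigr)}{2\kappa\sin(\kappa N/2)} .
\end{equation}

We first choose $\tau$. If $H$ is even at an integer point, then both coordinates are even. So the only solutions of $H(m)=1$ in $2^{-\nu}\Z^2$ are $\pm(1,0),\pm(0,1),\pm(1,1)$, and for these $\kappa=|\ell|$. For any other $m\neq0$, the polynomial $\kappa(m)^2$ in the variables $\ell_1=\ell(1,0)$ and $\ell_2=\ell(0,1)$ is nonconstant and squarefree. Two such polynomials are proportional only if $m'=\pm m$. Square roots of elements in distinct square classes of $\C(\ell_1,\ell_2)$ are linearly independent over this field. Hence, for almost every $\tau$, no $\kappa(m)$ vanishes and the numbers
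\begin{equation}\label{eq:indep}
 \ell_1,\quad\ell_2,\quad\kappa(m)\quad\bigl(|\xi(m)|<1,\ H(m)\neq1,\ m\text{ up to sign}\bigr)
\end{equation}
are linearly independent over $\Q$. The vertical components of a triad in $\mathcal K$ add up to zero. By independence, all three of its members have $H(m)=1$, and then the triad is $\pm\tau$ or $\pm\tau^\dagger$.

If $H(m)>1$, then $\ell(m)$ has a uniformly bounded density as $\tau$ varies in $\mathcal T$, and $\int_{\ell^2<H-1}(H-1-\ell^2)^{-1/2}d\ell=\pi$. Only $O(4^\nu)$ points $m$ can have $|\xi(m)|<2$. By averaging over $\mathcal T$ we can therefore choose $\tau=\tau_\nu$ as above with
\begin{equation}\label{eq:threshold}
 \frac1{|\Lambda'|}\sum_{1<|\xi|<2}\frac1{|\kappa|}\leq C,
\end{equation}
where $C$ is independent of $\nu$.

As $N\to\infty$, formula \eqref{eq:G} gives, locally uniformly,
\begin{equation}\label{eq:Glimit}
 G_\Lambda=G'_\nu+\frac1{|\Lambda'|}\sum_{|\xi|<1}\frac{\cot(\kappa N/2)}{2\kappa}\cos(\xi\cdot x)\cos(\kappa x_3)+o(1).
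\end{equation}
Here $|\Lambda'|G'_\nu$ has the Fourier coefficients $\sin(\kappa|x_3|)/2\kappa$ for $|\xi|<1$ and $-e^{-|\kappa x_3|}/2|\kappa|$ for $|\xi|>1$. Compare it with the $\Lambda'$-periodization of $-e^{-|x|}/(4\pi|x|)$, whose corresponding coefficients are $-e^{-\mu|x_3|}/2\mu$ with $\mu^2=1+|\xi|^2$. For $|\xi|\geq2$ the coefficients differ by $O(|\xi|^{-3})$. Together with \eqref{eq:threshold}, this shows that $G'_\nu-G_0$ stays bounded on each ball as $\nu\to\infty$. A subsequence therefore converges locally uniformly to a solution $u_\infty$ on $\R^3$ with the symmetries of $u$.

Approximate $u-u_\infty$ on $\B_r$ by a finite combination of functions $\cos(\xi\cdot x)\cos(\kappa x_3)$ with $|\xi|^2+\kappa^2=1$ and $\kappa>0$. For large $\nu$ in the subsequence, move these finitely many $\xi$ to nearby frequencies $\xi(m)$ with $H(m)\neq1$. By Kronecker's theorem, the products of the numbers \eqref{eq:indep} with $N/2$ can be given arbitrary limits modulo $2\pi$ along a sequence $N\to\infty$. For the selected frequencies choose the limits which reproduce the desired coefficients in \eqref{eq:Glimit}. Choose $\pi/3$ for $\ell_1$ and $\ell_2$, and $\pi/2$ for all others. The six terms with $H(m)=1$ then contribute $O(4^{-\nu})$, and the lemma follows.
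\end{proof}

\begin{proposition}\label{prop:closed}
There is a closed connected branched flat manifold $X$, obtained by attaching all ends of a deformed and rotated copy of $Y$ to one punctured flat torus, with a regular Beltrami field $\alpha=y\cdot dx$ and a vector $e\in\pi\Q^3$ such that:
\begin{enumerate}
\item the Beltrami fields on $X$ are spanned by $\alpha,\partial_1\alpha,\partial_2\alpha,\partial_3\alpha$;
\item $\int_{\Sigma_1}\alpha\wedge\partial_e\alpha\neq0$;
\item $\int_Xy_1y_2y_3\,dx_1\wedge dx_2\wedge dx_3\neq0$;
\item for some $\eps_0\in\R$ the periods of $dx+\eps_0e\psi$ lie in $\pi\Q^3$, where $\psi$ is a closed $1$-form supported near $\Sigma_1$ and Poincar\'e dual to it.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $o_1,\dots,o_n\in\R^3$ be far apart modulo a large lattice $\Lambda$, and put
\begin{equation}\label{eq:uLambda}
 u'_{ij}(x)=G_\Lambda(x+o_i-o_j)-\delta_{ij}G_0(x).
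\end{equation}
Suppose that $\mathbf u'$ is close to $\mathbf u$, and take $\eps,Y',\alpha'$ from Lemma~\ref{lem:persist}. Replace $o_1$ by $o_1+\eps e$, remove the balls $o_j+\B_2$ from $\R^3/\Lambda$, and attach the $j$th end of $Y'$ by the translation $o_j$. This gives $X$. A field in $\mathcal E(Y')$ extends to a Beltrami field on $X$ exactly when it lies in $\ker L_{\mathbf u'_\eps}$, and the extension is
\begin{equation}\label{eq:ext}
 \sum_j(QG_\Lambda*\src_j)(x-o_j).
\end{equation}
So (1) holds, and (2) follows from \eqref{eq:force} by continuity. We now choose the data.

\textbf{Step 1: the torus.}
Choose the $o_j$ so that the points $0$, $\pm(o_i-o_j)$ and $\pm(o_i-o_j)^\dagger$, for $i<j$, have mutual distances greater than $30$. After moving $o_1$ slightly, the analytic section
\[
 \hs_{\mathrm{tot}}(k)=\sum_je^{-ik\cdot o_j}\hs_j(k)
\]
is not identically zero. Choose $\mathcal T$ as in Lemma~\ref{lem:green} so that, on its closure, $\hs_{\mathrm{tot}}(k_i)\neq0$ for $i=1,2,3$, and the unit normal $\mathbf n$ of the triad makes a small nonzero angle with the vertical. The first condition persists for the perturbed solutions when $\mathbf u'$ is close enough to $\mathbf u$.

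Define $u=0$ on $\overline\B_{11}$ and
\[
 u(x+o_i-o_j)=u_{ij}(x)-G_0(x+o_i-o_j)\qquad(|x|\leq11,\ i\neq j),
\]
and extend by $u(x^\dagger)=u(x)$. This even function solves $(\Delta+1)u=0$ near a union of disjoint closed balls, whose complement is connected. By the Runge theorem for elliptic equations \cite{Lax}, it is a uniform limit there of solutions on $\R^3$, and we may symmetrize them. Lemma~\ref{lem:green} now gives lattices $\Lambda$ for which \eqref{eq:uLambda} converges, as $N\to\infty$, to a matrix as close to $\mathbf u$ as we wish. By Lemma~\ref{lem:persist} the resulting blocks, fields and sources converge too.

\textbf{Step 2: the cubic moment.}
Consider the cubic polynomial $\mathcal C(v)=\int_X(y\cdot v)^3\,dx_1\wedge dx_2\wedge dx_3$. We claim that it is not divisible by $|v|^2$ for large $N$.

The block and a fixed slab containing the balls contribute $O(1)$ to $\mathcal C$. On the rest of the torus, with $0<x_3<N$, formulas \eqref{eq:G} and \eqref{eq:ext} give
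\[
 y=-\frac1{2|\Lambda'|}\sum_{k\in\mathcal K}\frac{\hs_{\mathrm{tot}}(k)}{\kappa\sin(\kappa N/2)}\,e^{ik\cdot(x-(0,0,N/2))},
\]
up to an error which decays exponentially with the distance from the slab. In the integral of the cube, only triads contribute more than $O(1)$. Therefore $\mathcal C/N$ converges to a nonzero multiple of $\Theta_\tau+\Theta_{\tau^\dagger}$, where
\[
 \Theta_\tau(v)=\re\prod_{i=1}^3\bigl(\hs_{\mathrm{tot}}(k_i)\cdot v\bigr)
\]
is formed with the limiting sources.

The line $E_{k_i}$ is spanned by $\mathbf n+ik_i\times\mathbf n$. In suitable cylindrical coordinates $(\rho,\varphi,v_0)$ about $\mathbf n$,
\[
 \prod_{i=1}^3\bigl((\mathbf n+ik_i\times\mathbf n)\cdot v\bigr)=v_0^3+\tfrac34v_0\rho^2-\tfrac i4\rho^3\cos3\varphi .
\]
No nontrivial real combination of the real and imaginary parts is divisible by $|v|^2=v_0^2+\rho^2$. So the class of $\Theta_\tau$ modulo $|v|^2$ is nonzero. It is invariant under the rotation of order three about $\mathbf n$, and the class of $\Theta_{\tau^\dagger}$ is invariant under the one about $\mathbf n^\dagger$. These axes make a small nonzero angle, so no proper closed subgroup of $SO(3)$ contains both rotations. The cubics modulo $|v|^2$ form an irreducible representation of dimension seven, which has no nonzero invariant vector. Hence the two classes do not cancel, and the claim follows.

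\textbf{Step 3: rationality.}
Fix a large $N$. By the same irreducibility, a cubic whose $v_1v_2v_3$ coefficient vanishes in every oriented orthonormal frame is divisible by $|v|^2$. So (3) holds after rotating $(x,y)$ by any $R$ in some nonempty open subset of $SO(3)$. Choose $R$ in this set so that $Re$ is proportional to a rational vector. Then perturb $\Lambda$ and the points $o_j$ in \eqref{eq:uLambda} so that they lie in $R^{-1}(\pi\Q^3)$. Properties (1)--(3) persist by Lemma~\ref{lem:persist}. Finally rotate everything by $R$ and rescale $e$. The periods of $X$ are generated by the lattice and by differences of the attaching points. Only the first attaching point has been displaced from $\pi\Q^3$, by a multiple of $e$. This gives (4).
\end{proof}

\section{Lagrangian submanifolds with prescribed connected summands}\label{sec:lagr}

Let $X,\alpha,e,\psi$ be as in Proposition~\ref{prop:closed}, and let $F_0=(x,y)$. By Lemma~\ref{lem:local} and \eqref{eq:omega0}, $F_0$ is an immersion with $F_0^*\omega_0=0$. The next lemma shows that the periods have to move when $t$ becomes positive.

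\begin{lemma}\label{lem:cubic}
We have $\int_X\alpha\wedge F_0^*\omega'=\frac32\int_Xy_1y_2y_3\,dx_1\wedge dx_2\wedge dx_3\neq0$.
\end{lemma}

\begin{proof}
Since $y$ is smooth on $X$, integration by parts produces no terms along $Z$. Put
\[
 I=\int y_1y_2y_3,\qquad I_+=\sum_{\mathrm{cyc}}\int y_1^2\partial_3y_3,\qquad I_-=\sum_{\mathrm{cyc}}\int y_3^2\partial_1y_1 .
\]
By \eqref{eq:omega0},
\[
 \int\alpha\wedge F_0^*\omega'=\sum_{\mathrm{cyc}}\int\bigl(y_1y_3\partial_1y_3-y_1^2\partial_3y_3\bigr)=-\tfrac12I_--I_+ .
\]
From $\dive y=0$ we get $I_++I_-=0$. From $\partial_3y_1=y_2+\partial_1y_3$ we get
$I_+=-2\sum_{\mathrm{cyc}}\int y_1y_3\partial_3y_1=-6I+I_-$. So $I_\pm=\mp3I$.
\end{proof}

\begin{proposition}\label{prop:nonlinear}
For all small $t>0$ there is a $C^3$ immersion $\hat F_t$ of $X$ with $\hat F_t^*\omega_t=0$, whose periods are those of $dx+\eps(t)e\psi$. Moreover $\hat F_t\to F_0$ in $C^3$, the function $\eps(t)$ is continuous, and $\eps(t)=\eps_1t+O(t^2)$ with $\eps_1\neq0$.
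\end{proposition}

\begin{proof}
For a map $F$, a function $V\colon X\to\R^6$ and a number $\eps$, let $F[V,\eps]$ be obtained from $F+V$ by adding $\eps e\psi$ to $dx$.

\textbf{Step 1: approximate solutions.}
Since $F_0$ is an immersion and $\omega_0$ is nondegenerate, every smooth $1$-form can be written as $\beta=F_0^*(\iota_V\omega_0)$ with $V$ smooth. The derivative of $F_0[V,\eps]^*\omega_0$ at $(0,0)$ is
\begin{equation}\label{eq:lin0}
 P\beta+\eps\sigma_0,\qquad\sigma_0=\psi\wedge F_0^*(\iota_e\omega_0)=-\psi\wedge\partial_e\alpha .
\end{equation}
Indeed, off $Z$ the field $V$ is the sum of a tangent field, which contributes nothing, and a variation of the graph. The formula extends over $Z$ by continuity.

By Proposition~\ref{prop:closed}(2) we have $\int\alpha\wedge\sigma_0\neq0$. Choose smooth $2$-forms $\sigma_1,\sigma_2,\sigma_3$ supported off $Z$ with $\int\alpha\wedge\sigma_l=0$ and $\int\partial_i\alpha\wedge\sigma_l=\delta_{il}$. By Propositions~\ref{prop:linear} and~\ref{prop:closed}(1), the operator
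\[
 \mathcal P_0(\beta,\eps,c)=\Bigl(P\beta+\eps\sigma_0+\sum_{l=1}^3c_l\sigma_l,\ \Bigl(\int\beta\wedge\sigma_l\Bigr)_{l=0}^3\Bigr)
\]
is bijective on smooth data and injective on $L^2$. Lemma~\ref{lem:noether} shows that
\begin{equation}\label{eq:c}
 |c|\leq C\,\Bigl\|F^*\omega_t+\sum_lc_l\sigma_l\Bigr\|_{C^0}
\end{equation}
when $t$ is small and $F$ is $C^1$-close to $F_0$.

Using $\mathcal P_0^{-1}$, solve $F_0[V,\eps]^*\omega_t+\sum c_l\sigma_l=0$ in formal power series in $t$ without constant terms, and truncate. By \eqref{eq:c}, for any given $m\geq3$ we obtain a smooth family $F_t$ with $F_t^*\omega_t=O(t^m)$ in every $C^k$. Pairing the first order equation with $\alpha$ gives
\[
 \eps_1\int\alpha\wedge\sigma_0=-\int\alpha\wedge F_0^*\omega' .
\]
So the first coefficient $\eps_1$ of $\eps$ is nonzero, by Lemma~\ref{lem:cubic}.

\textbf{Step 2: the linearization for $t>0$.}
Let $f_t$ be the composition of $F_t$ with $(x,y)\mapsto\phi(x,ty)$, and let $g_t=f_t^*g$. Fix a smooth metric $g_X$ on $X$. Since $F_t=F_0+O(t)$ and $F_0$ is an immersion, $g_t$ is uniformly equivalent to $|dx|^2+t^2g_X$, and near $Z$ to
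\begin{equation}\label{eq:gt}
 (|w|^2+t^2)|dw|^2+ds^2 .
\end{equation}
For a $1$-form $\beta$, let $V_t(\beta)$ be the field along $F_t$ which corresponds to a multiple of $Jdf_t(\beta^\sharp)$, normalized by $F_t^*(\iota_{V_t(\beta)}\omega_t)=\beta$. By Cartan's formula and \eqref{eq:structure}, the derivative of $F_t^*\omega_t$ in this direction is
\[
 d\beta-\lambda_t*_{g_t}\beta,
\]
where $\lambda_t\,\mathrm{vol}_{g_t}$ is a fixed nonzero multiple of $f_t^*\re\Psi$.

The $g_t$-norms of $f_t^*\omega$ and $f_t^*d\omega$ are $O(t^{m-2})$. So $|\lambda_t|$ tends uniformly to a positive constant. Off $Z$ the field $V_t(\beta)$ converges as $t\to0$, and comparison with \eqref{eq:lin0} shows that $\lambda_t*_{g_t}\to*$ there. Thus $\lambda_t>0$, and $*_t:=\lambda_t*_{g_t}$ is the Hodge star of the metric $\lambda_t^2g_t$.

Let $\mathcal X$ be the space of $1$-forms of class $C^{3,1/2}$, and let $\mathcal Y$ be the space of $2$-forms $\sigma$ with $\sigma,d\sigma\in C^{2,1/2}$, both normed using $g_X$. Since $d$ commutes with pullback,
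\[
 \Phi_t(\beta,\eps,c)=\Bigl(F_t[V_t(\beta),\eps]^*\omega_t+\sum_{l=1}^3c_l\sigma_l,\ \Bigl(\int\beta\wedge\sigma_l\Bigr)_{l=0}^3\Bigr)
\]
is a smooth map $\mathcal X\times\R^4\to\mathcal Y\times\R^4$. Its derivative $\mathcal P_t$ at $0$ has the same form as $\mathcal P_0$, with $*_t$ in place of $*$ and with a coefficient of $\eps$ which converges smoothly to $\sigma_0$.

\textbf{Step 3: the inverse.}
We claim that $\mathcal P_t$ is bounded below in the $L^2$-norms of $g_t$, uniformly for small $t$. Otherwise there are unit vectors $(\beta_t,\eps_t,c_t)$ whose images tend to zero along a sequence $t\to0$. Transport everything by homeomorphisms of $X$ which are given near $Z$ by $w\mapsto w(|w|^2+t^2)^{1/2}$ and which converge smoothly off $Z$. By \eqref{eq:gt}, the metrics become uniformly equivalent to $g_X$, and the operators $*_t$ converge almost everywhere. A weak limit of the unit vectors lies in $\ker\mathcal P_0$, so it is zero. Lemma~\ref{lem:compact} then gives $\beta_t\to0$ in $L^2$, a contradiction.

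The equation $d\beta-*_t\beta=\sigma$ implies $d{*_t\beta}=-d\sigma$, and these two equations form an elliptic system. Its ellipticity constants and the $C^k$-norms of its coefficients are bounded by powers of $t^{-1}$, and so are the $C^k$-norms of the bundle map $V_t$. The exponents do not depend on $m$, because the family $F_t$ is smooth at $t=0$. By self-adjointness and Schauder theory, $d-*_t\colon\mathcal X\to\mathcal Y$ is Fredholm of index zero. So $\mathcal P_t$ is invertible.

Now apply Schauder estimates on balls whose radius is a fixed power of $t$. Together with the $L^2$ bound, they give an exponent $r$, independent of $m$, such that
\[
 \|\mathcal P_t^{-1}\|+\|V_t\|_{C^4}\leq Ct^{-r},\qquad\|D^2\Phi_t\|\leq Ct^{-r}\ \text{ on the ball of radius }t^r .
\]

\textbf{Step 4: exact solutions.}
Take $m>4r+2$. Since $\Phi_t(0)=O(t^m)$, the contraction principle gives a zero of $\Phi_t$ of norm $O(t^{m-r})$, depending continuously on $t>0$. It changes $F_t$ and its periods by $O(t^2)$ in $C^3$. By \eqref{eq:c} it has $c=0$. This is the required $\hat F_t$.
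\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
By Propositions~\ref{prop:closed}(4) and~\ref{prop:nonlinear} and the intermediate value theorem, there are arbitrarily small $t>0$ with $\eps(t)-\eps_0\in\Q$. For these $t$ the periods of $\hat F_t=(x_t,y_t)$ lie in $\pi\Q^3$, so they generate a finite subgroup of $\R^3/4\pi\Z^3$. On the corresponding finite covering $\tilde X$ of $X$, the map
\[
 f=\phi(x_t,ty_t)\colon\tilde X\to\nks
\]
is a single-valued Lagrangian immersion. Its image lies in $\mathcal N$ if $t$ is small. It is minimal \cite{GIP,SS}, and hence real analytic after reparametrization.

The periods vanish on each component of the block. So $\tilde X$ is glued along $2$-spheres from copies of the thrice punctured $M$ and from punctured $3$-tori. It contains a nonseparating sphere because $X$ does. Thus $\tilde X$ is a connected sum of the form stated in (1).

For (2), call two points of $\tilde X$ equivalent if $f$ defines the same germ of submanifold at them. By analyticity, the compositions of $f$ with the exponential maps at equivalent points agree on the whole tangent space, after the natural identification. It follows that the quotient $\bar X$ is a closed manifold covered by $\tilde X$. The induced Lagrangian immersion of $\bar X$ has distinct germs at distinct points. Being analytic, it is injective outside a set of measure zero.

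Let $W\subset\tilde X$ be a lift of the part over $\overline\B_2$ of one component of the block. It is $M$ minus three open balls. It suffices to show that $W$ embeds in $\bar X$ for small $t$, since $M$ is then a connected summand of $\bar X$.

Suppose instead that there are distinct equivalent points $v_t,v'_t\in W$ for a sequence $t\to0$. If $\phi(x,0)=\phi(x',0)$, then $x-x'\in2\pi\Z^3$. So $\phi$ is injective near $\overline\B_3\times\{0\}$, and $\hat F_t$ has the same image germ at $v_t$ and $v'_t$. As $\hat F_t$ converges in $C^1$ to the immersion $F_0$, subsequences of $v_t$ and $v_t'$ converge to distinct points $v,v'$. Near these two points, the images of $\hat F_t$ are analytic graphs over one fixed ball and have a germ in common. So they coincide, and the same holds in the limit for $F_0$.

Hence $\alpha$ agrees on two different sheets over an open set. The monodromy group of a connected simple threefold covering is the full symmetric group, so by analytic continuation $\alpha$ agrees on all three sheets. Then $\alpha(\partial_z)$ is even in $w$ near $Z$, which contradicts \eqref{eq:leading} and $B\neq0$. This proves (2).
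\qed

\end{document}
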